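\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\us}{\underline{s}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}

\numberwithin{equation}{section}

\begin{document}

\title{Lattice paths with irrational boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count paths that stay on one side of a line of irrational slope. For north and east steps, and more generally for directed steps, we show that the generating function satisfies no algebraic differential equation and has a natural boundary, whatever the slope and the intercept. This answers a question of Kung, de Mier, Sun and Yan. For arbitrary steps in the plane and a line through the origin, the length generating function is differentially algebraic, trivial cases aside, exactly when the steps are centrally symmetric. In every dimension, the complete generating function for paths in a half-space is either algebraic or differentially transcendental. The proofs transfer a supposed differential equation to a scaling limit taken at the natural boundary, where it contradicts a $p$-adic fact about square roots.
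\end{abstract}

\section{Paths beside a line}

A {\sl step set} is a finite set $\cS\subset\mathbb{Z}^d$ in which each step $\bs$ has a positive real weight $\wt(\bs)$. A {\sl path} starts at the origin and takes its steps from $\cS$. Its weight is the product of the weights of its steps. Fix a real linear form $\ell$, and call $\ell(\bp)$ the {\sl level} of the point $\bp$. Let $\cH$ be a half-space $\{\ell\ge -h\}$ or $\{\ell>-h\}$ containing the origin. A path is {\sl confined} if all its vertices lie in $\cH$.

A power series or analytic function $f(z)$ is {\sl differentially algebraic} if $P(z,f,f',\ldots,f^{(r)})=0$ for some non-zero complex polynomial $P$, and {\sl differentially transcendental} otherwise. Algebraic series are D-finite, and D-finite series are differentially algebraic. The last class is closed under field operations, differentiation, integration, composition and analytic continuation.

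Let $\us$ be a non-decreasing sequence $s_0,s_1,\ldots$ of positive integers. Following Kung, de Mier, Sun and Yan \cite{KMSY}, let $\mathrm{LP}_n(\us)$ be the number of paths to $(s_n-1,n)$ with unit north and east steps whose points at each height $i$ have $x$-coordinate less than $s_i$. If a diagonal step $(a,b)$ of weight $\sigma$, drawn as a segment, is also allowed, then the total weight of such paths is $\mathrm{SP}_n(a,b,\sigma;\us)$. Extending a theorem of de Mier and Noy \cite{deMier}, the authors of \cite{KMSY} proved that the generating functions are algebraic when $\us$ is ultimately periodic and satisfies a slope condition. This covers $s_n=\lceil n/\gamma\rceil+1$ for rational $\gamma$. At the end of their Section 4 they ask what happens when $\gamma$ is irrational. The answer is the same for every irrational number.

\begin{thm}\label{LP}
Let $s_n=\lceil n\alpha+h\rceil$, where $\alpha>0$ is irrational and $h>0$. Then
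$$
\sum_{n=0}^\infty \mathrm{LP}_n(\us)\,z^n
$$
is differentially transcendental, and its circle of convergence is a natural boundary. The same holds for $\sum \mathrm{SP}_n(a,b,\sigma;\us)z^n$ when $b\ge1$, $0\le a<b\alpha$ and $\sigma\ge0$.
\end{thm}

This is a case of a more general theorem. Write points of $\mathbb{Z}^2$ as $(n,j)$, and let
\begin{equation}\label{level}
\ell(n,j)=n\alpha-j,\qquad \alpha\in\mathbb{R}\setminus\mathbb{Q}.
\end{equation}
A step set is {\sl directed} if each step has $n>0$, or has $n=0$ and $j>0$.

\begin{thm}\label{Directed}
Let $\cS$ be directed, with steps of both positive and negative level. Let $F(z)$ be the generating function for confined paths, where $z$ marks the coordinate $n$ of the endpoint. Then $F$ is differentially transcendental. It is meromorphic in a disc $|z|<\rho$, and $|z|=\rho$ is a natural boundary.
\end{thm}

For undirected steps there is exactly one exceptional family. Call $\cS$ {\sl symmetric} if $\cS=-\cS$ and $\wt(\bs)=\wt(-\bs)$ for every step.

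\begin{thm}\label{Plane}
Let $\cH$ be a closed half-plane bounded by a line of irrational slope through the origin. Suppose that $\cS\subset\mathbb{Z}^2$ spans the plane and has steps strictly on each side of the line. Then the generating function $F(z)$ for confined paths by length is not D-finite. It is differentially algebraic if and only if $\cS$ is symmetric.
\end{thm}

For example, the four unit steps give a differentially algebraic series for every irrational slope, while the Kreweras steps $(-1,0),(0,-1),(1,1)$ never do.

The {\sl complete generating function} $H(x;z)$ is the sum over confined paths of the weight times $x^{\bp}z^r$, where $\bp$ is the endpoint, $r$ is the length and $x=(x_1,\ldots,x_d)$. For this series we can treat all half-spaces in all dimensions.

\begin{thm}\label{Space}
If the levels of the steps are all non-negative, all non-positive, or all integer multiples of one real number, then $H(x;z)$ is algebraic. In every other case, it satisfies no algebraic differential equation in $z$ over $\mathbb{C}(x,z)$.
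\end{thm}

Rational slopes have a long history; see, for example, \cite{Bizley,Gessel,BP,BF,BW}. Banderier and Wallner \cite{BW} announce a companion article on irrational slopes, which we have not seen. The prototype for our natural boundaries is Hecke's series $\sum\{n\alpha\}z^n$ \cite{Hecke}. Differential transcendence is known for many walks in a quadrant \cite{DHRS,DH}, where it comes from the Galois theory of a difference equation. Our argument uses no difference equation. We magnify the generating function near its singularities, at scales given by the continued fraction of $\alpha$. A differential equation would pass to a limiting Dirichlet series in two variables, and the coefficients of that series involve too many square roots for this to be possible.

We start with a classical decomposition of paths (Section 2). Section 3 contains estimates for lattice sums, which lead in Section 4 to a test for differential transcendence. In Section 5 we describe the singularities that arise from paths. Theorems \ref{LP} and \ref{Directed} are proved in Section 6, Theorem \ref{Plane} in Section 7, and Theorem \ref{Space} in Section 8. Section 9 lists some open problems.

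Apart from textbook analysis and probability, the proofs of differential transcendence use only an embedding theorem of Cassels, stated in Section 4.

\section{Cutting a path at its lowest point}

Until Section 8, the level is given by \eqref{level}. We treat Theorem \ref{Directed} ({\sl case D}) and Theorem \ref{Plane} ({\sl case L}) together. The {\sl degree} of a step $\bs$ is $n(\bs)$ in case D and $1$ in case L. The degree of a path is the sum of the degrees of its steps.

We make two normalizations. In both cases the steps generate a group of rank two, with a basis $(g,j_1),(0,j_2)$ where $g,j_2>0$. We pass to this basis, divide $\ell$ and $h$ by $j_2$, and in case D replace $z^g$ by $z$. Thus we may assume that $\cS$ generates $\mathbb{Z}^2$ as a group. Next, let
$$
\varphi(z,\kappa)=\sum_{\bs\in\cS}\wt(\bs)\,z^{\deg\bs}e^{\kappa\ell(\bs)}.
$$
For $z>0$, the minimum over real $\kappa$ is attained, and it increases continuously from $0$ to $\infty$ with $z$. Rescaling $z$, we may assume that the minimum is $1$ when $z=1$. From now on $\kappa$ is the point where this minimum occurs. The numbers $\pr(\bs)=\wt(\bs)e^{\kappa\ell(\bs)}$ then satisfy
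\begin{equation}\label{tilt}
\sum_{\bs}\pr(\bs)=1,\qquad \sum_{\bs}\pr(\bs)\ell(\bs)=0.
\end{equation}

Define $L_\bp(z)$, $V(z)$ and $W_\bp(z)$ by
$$
\sum_\bp L_\bp x^\bp=-\log\Big(1-\sum_\bs\wt(\bs)z^{\deg\bs}x^\bs\Big),
$$
$$
V=\exp\sum_{\ell(\bp)\ge0}L_\bp,\qquad
\sum_\bp W_\bp x^\bp=\exp\sum_{\ell(\bp)<0}L_\bp x^\bp.
$$
Let $J$ be the set of lattice points of $\cH$ with level at most $0$. The next lemma is the Wiener--Hopf factorization; see \cite[Chapter XII]{Feller} or \cite{Gessel}.

\begin{lem}\label{Factor}
$F(z)=V(z)\sum_{\bp\in J}W_\bp(z)$.
\end{lem}

{\it Proof.} Cut an arbitrary path at its first vertex of lowest level, and reverse the order of the steps in the first part. The first part then has negative level after its start, and the second part, moved to the origin, has non-negative level. This factors the generating function for all paths. Taking logarithms and separating terms by the sign of the level identifies the two factors. The path is confined exactly when the first part ends in $J$.
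\hfill $\Box$

\medskip
Let
$$
K(z,\theta,\tau)=1-\sum_\bs\pr(\bs)z^{\deg\bs}e^{i(n(\bs)\theta+\ell(\bs)\tau)},\qquad R=-zK_z/K.
$$
For $|z|<1$ and real $\theta,\tau$, we have $K\ne0$ and an absolutely convergent expansion
\begin{equation}\label{Rseries}
R(z,\theta,\tau)=\sum_\bp zL_\bp'(z)\,e^{\kappa\ell(\bp)}e^{i(n(\bp)\theta+\ell(\bp)\tau)}.
\end{equation}
We shall study $F$ through the series
$$
G_\beta(z)=\sideset{}{'}\sum_{\ell(\bp)\ge-\beta}zL_\bp'(z),\qquad\beta\in\mathbb{R}.
$$
Here and later, a prime on a sum means that terms for which equality holds are halved.

\section{Sums over rescaled lattices}

Let $\Lambda=\{(2\pi l,\,2\pi(l\alpha-m)):l,m\in\mathbb{Z}\}$. The letter $N$ runs over the denominators of the convergents of $\alpha$, starting with $1$. For real $\beta$, put
$$
\Lambda_N=\{(t/N,N\theta):(t,\theta)\in\Lambda\},\qquad
M_N=\{(n/N,\,N(n\alpha+\beta-j)):n,j\in\mathbb{Z}\}.
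$$
Since $|l\alpha-m|>1/(2N)$ when $0<|l|<N$, distinct points of either set are at distance at least $1/2$. Hence a unit square contains a bounded number of them. The constants in this section do not depend on $N$ or $\beta$.

For a $C^2$ function $A$ on $\mathbb{R}$, let
$$
\|A\|_S=\max_{0\le j\le2}\,\sup_\theta\,(1+|\theta|)^S|A^{(j)}(\theta)|,\qquad
\hat A(u)=\frac1{2\pi}\int A(\theta)e^{-iu\theta}\,d\theta.
$$
Note that $|\hat A(u)|\le C\|A\|_2(1+|u|)^{-2}$. If $\|A\|_2<\infty$, $k\ge1$ and $\re\lambda>0$, then
\begin{equation}\label{Poisson}
T_N^k(A,\lambda):=\sum_{(t,\theta)\in\Lambda_N}\frac{e^{iN\beta t}A(\theta)}{(\lambda+it)^k}
=\sideset{}{'}\sum_{(u,v)\in M_N,\ v\ge0}\hat A(u)\,\frac{v^{k-1}}{(k-1)!}\,e^{-\lambda v},
\end{equation}
where the first sum is taken symmetrically in $t$. Indeed, by Poisson summation, the sum of $A(\theta)$ over the points with $t=2\pi l/N$ is $N^{-1}\sum_n\hat A(n/N)e^{2\pi inl\alpha}$. We then put $y=n\alpha+\beta$ in the boundedly convergent Fourier series
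$$
\sum_l\frac{e^{2\pi ily}}{(N\lambda+2\pi il)^k}=\sideset{}{'}\sum_{j\le y}\frac{(y-j)^{k-1}}{(k-1)!}\,e^{-N\lambda(y-j)}.
$$

We need bounds on $T_N^k$ close to the imaginary axis. For $0<c\le1$, call $\lambda$ {\sl $c$-tame} (for $N$) if $0<\re\lambda\le1$ and $|\lambda+it|\ge c(1+|\theta|)^{-4}$ for all $(t,\theta)\in\Lambda_N$. This implies
\begin{equation}\label{tame}
|\lambda+it|\ge\tfrac c2\,(1+|t+\im\lambda|)(1+|\theta|)^{-4}.
\end{equation}

\begin{lem}\label{Bound}
If $\lambda$ and $\lambda'$ are $c$-tame and $|\lambda-\lambda'|\le1$, then
\begin{eqnarray*}
|T_N^k(A,\lambda)-T_N^k(A,\lambda')|&\le&C_k\,c^{-k-1}\|A\|_{4k+6}\,|\lambda-\lambda'|,\\
|T_N^k(A,\lambda)|&\le&C_k\,c^{-k-1}\|A\|_{4k+6}.
\end{eqnarray*}
\end{lem}

{\it Proof.} By \eqref{tame},
$$
|(\lambda+it)^{-k}-(\lambda'+it)^{-k}|\le C_k\,c^{-k-1}|\lambda-\lambda'|\,(1+|t+\im\lambda|)^{-2}(1+|\theta|)^{4k+4}.
$$
Summing against $|A(\theta)|$ gives the first bound. For the second, take $\lambda'=1+i\im\lambda$, where the right side of \eqref{Poisson} is $O(\|A\|_2)$.
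\hfill $\Box$

\begin{lem}\label{Most}
For $0<\delta\le1$ there is a set $Z_N(\delta)\subset\mathbb{R}$, of measure at most $C\delta$ in every unit interval, with the following property. If $\tau\notin Z_N(\delta)$ and $|\tau'-\tau|\le N^{-1/2}$, then $1/N+i\tau'$ is $(\delta^2/4)$-tame.
\end{lem}

{\it Proof.} Let $Z_N(\delta)$ be the set of $\tau$ such that $|\tau+t|<\delta(1+|\theta|)^{-2}$ for some $(t,\theta)\in\Lambda_N$. The bound on its measure follows from the spacing of $\Lambda_N$. Now take $\tau,\tau'$ as in the statement and $(t,\theta)\in\Lambda_N$. If $\delta(1+|\theta|)^{-2}\ge2N^{-1/2}$, then $|\tau'+t|\ge\frac\delta2(1+|\theta|)^{-2}$. Otherwise $1/N>\frac{\delta^2}4(1+|\theta|)^{-4}$.
\hfill $\Box$

\medskip
Given a polynomial $q$ and $\mu>0$, define
$$
E_N^\mu(w,\lambda)=\sideset{}{'}\sum_{(u,v)\in M_N,\ u>0,\ v\ge0}u^\mu q(uv)\,e^{-uw-v\lambda}.
$$
Then $\partial_wE_N^\mu=-E_N^{\mu+1}$. For $s>0$ and $\re w>0$,
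\begin{equation}\label{Gamma}
(w-i\theta)^{-s}=\frac1{\Gamma(s)}\int_0^\infty u^{s-1}e^{-uw}e^{iu\theta}\,du.
\end{equation}
Hence $E_N^\mu$ is a fixed linear combination of the sums $T_N^k((w-i\theta)^{-\mu-k},\lambda)$ with $1\le k\le\deg q+1$. If $\mu\ge3\deg q+9$, then for fixed $w$ Lemma \ref{Bound} applies to $E_N^\mu$ and to all its derivatives in $w$.

\section{Square roots imply differential transcendence}

We first show that limits of the sums $E_N^\mu$ satisfy no differential equation when $\mu\in\frac12+\mathbb{Z}$. The linearization in the proof goes back to Hurwitz \cite{Hurwitz} and Ostrowski \cite{Ostrowski}. We also use Cassels' theorem \cite{Cassels}: given finitely many non-zero elements of a finitely generated extension of $\mathbb{Q}$, there are infinitely many primes $p$ for which the field embeds in $\mathbb{Q}_p$ in such a way that these elements become units.

\begin{lem}\label{Limit}
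Let $M$ be a translate of a lattice of rank two in $\mathbb{R}^2$, let $\mu\in\frac12+\mathbb{Z}$ be positive, and let $q$ be a non-zero polynomial. Let
$$
E(w,\lambda)=\sum_{(u,v)\in M,\ u>0,\ v\ge0}\epsilon(u,v)\,u^\mu q(uv)\,e^{-uw-v\lambda},
$$
where $\epsilon(u,v)\in\{0,\frac12,1\}$, with value $1$ when $v>0$. Then no non-zero $P\in\mathbb{C}[Y_0,\ldots,Y_r]$ satisfies $P(E,\partial_wE,\ldots,\partial_w^rE)=0$ for all $w,\lambda>0$.
\end{lem}

{\it Proof.} Suppose that $P$ is such a polynomial, of least degree. By uniqueness of Laplace transforms, the identity holds in the ring of formal series $\sum c_{u,v}e^{-uw-v\lambda}$ whose exponents $(u,v)$ form a locally finite subset of the closed quadrant. Order exponents by their {\sl size} $u+v$, breaking ties by $u$.

By minimality, the series $P_j=(\partial P/\partial Y_j)(E,\ldots,\partial_w^rE)$ are not all zero. Let $\xi_0$ be the least exponent occurring in any of them, and let $\chi_j$ be its coefficient in $P_j$. The polynomial $\chi(u)=\sum_j\chi_j(-u)^j$ is non-zero. Let $\mathbb{K}$ be the field generated by the coefficients of $P$ and $q$, the coordinates of the points of $M$, and the numbers $\sqrt u$ for those exponents $(u,v)$ of $E$ which have $\chi(u)=0$ or have size at most that of $\xi_0$. This field is finitely generated, and the coefficients of $E$ are algebraic over it.

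Apply an automorphism of $\overline{\mathbb{K}}$ over $\mathbb{K}$ to the coefficients of $E$. This commutes with $\partial_w$, so the result $E+D$ satisfies the same equation. Suppose that $D\ne0$, with least exponent $\xi=(u,v)$. By the choice of $\mathbb{K}$, we have $\chi(u)\ne0$, and $\xi$ has larger size than $\xi_0$. Taylor's formula gives
$$
0=\sum_jP_j\,\partial_w^jD+(\mbox{terms of degree at least two in }D,\partial_wD,\ldots).
$$
The last terms have exponents of at least twice the size of $\xi$. So the coefficient at $\xi+\xi_0$ is $\chi(u)$ times the leading coefficient of $D$, a contradiction. Therefore every coefficient of $E$ lies in $\mathbb{K}$.

Choose a progression $(u_0+ju_1,v_0+jv_1)$, $j\ge0$, in $M$, with $u_0,u_1,v_0,v_1>0$. If it starts far enough out, $q(uv)$ does not vanish on it. Then every $u_0+ju_1$ is a square in $\mathbb{K}$. Embed $\mathbb{K}$ in $\mathbb{Q}_p$, with $p$ odd and $u_0,u_1$ units. For some $j$, the number $u_0+ju_1$ is a quadratic non-residue modulo $p$. This is a contradiction.
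\hfill $\Box$

\medskip
Let $\theta_0$ be real. A {\sl half-disc at $\theta_0$} is a set $\{|w-i\theta_0|<\eta,\ \re w>0\}$. A {\sl tame sequence} for $\theta_0$ is a sequence of points $(t_N,\theta_N)\in\Lambda$ such that $\theta_N\to\theta_0$ and
$$
\lambda_N=(1+it_N)/N
$$
is $c$-tame for $N$, with $c$ independent of $N$.

\begin{thm}\label{Test}
Let $f$ be holomorphic in a half-disc at $\theta_0$. Fix $m\ge0$, $\beta\in\mathbb{R}$, $q\ne0$, and $\mu\in\frac12+\mathbb{Z}$ with $\mu\ge3\deg q+9$. Suppose that for every tame sequence and every $w>0$ there are complex numbers $\gamma_N\to0$ such that
\begin{equation}\label{zoom}
\gamma_NN^{-j}f^{(m+j)}(i\theta_N+w/N)=\partial_w^jE_N^\mu(w,\lambda_N)+o(1)\qquad\mbox{for each }j\ge0.
\end{equation}
Then $f$ is differentially transcendental and does not extend holomorphically to $i\theta_0$.
\end{thm}

{\it Proof.} Suppose that one of the conclusions fails. We claim that there is a non-zero polynomial $P$ such that
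$$
\Phi_N(\lambda)=P\big(E_N^\mu,\partial_wE_N^\mu,\ldots,\partial_w^rE_N^\mu\big)(w,\lambda)
$$
satisfies $\Phi_N(\lambda_N)\to0$ for every tame sequence and every $w>0$. If $f$ extends to $i\theta_0$, take $P=Y_0$. Otherwise $g=f^{(m)}$ is non-zero and differentially algebraic. For large $r$, the quotients $g'/g,\ldots,g^{(r)}/g$ are algebraically dependent over $\mathbb{C}$, so $Q(g,\ldots,g^{(r)})=0$ for some homogeneous $Q\ne0$ with constant coefficients. The left sides $y_j$ of \eqref{zoom} then satisfy $Q(y_0,Ny_1,\ldots,N^ry_r)=0$, and they are bounded by Lemma \ref{Bound}. We may take for $P$ the part of $Q$ of greatest weight, where $Y_j$ has weight $j$.

Fix $w>0$, and fix $\delta_0$ so that $Z_N(\delta_0)$ covers at most half of every unit interval. Choose any numbers $\tau_N\notin Z_N(\delta_0)$. Long runs of consecutive multiples of $\alpha$ become dense modulo $1$, wherever they start. So there are points $(t_N,\theta_N)\in\Lambda$ with $\theta_N\to\theta_0$ and, for large $N$, $|t_N/N-\tau_N|\le N^{-1/2}$. By Lemma \ref{Most} they form a tame sequence. By Lemma \ref{Bound}, $\Phi_N(1/N+i\tau_N)-\Phi_N(\lambda_N)\to0$. As the $\tau_N$ were arbitrary,
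\begin{equation}\label{small}
\Phi_N(1/N+i\tau)\to0\quad\mbox{uniformly for }\tau\notin Z_N(\delta_0).
\end{equation}
The same lemmas give $|\Phi_N(1/N+i\tau)|\le C\delta^{-C}$ outside $Z_N(\delta)$, for every $\delta\in(0,1]$. Hence the integrals of $\log^+|\Phi_N(1/N+i\tau)|$ over unit intervals are uniformly bounded.

Each $\Phi_N$ is bounded and holomorphic in $\re\lambda\ge1/N$. For fixed $\lambda>0$, large $N$ and $x=\lambda-1/N$, we therefore have
$$
\log|\Phi_N(\lambda)|\le\frac1\pi\int_{-\infty}^\infty\frac{x\,\log|\Phi_N(1/N+i\tau)|}{x^2+\tau^2}\,d\tau.
$$
The positive part of the integrand has bounded integral, and by \eqref{small} the integral of the negative part tends to infinity. Thus $\Phi_N(\lambda)\to0$ for all $w,\lambda>0$.

The sets $M_N$ are translates of lattices of covolume $1$ without short vectors. Along a subsequence, we can choose convergent bases and base points. These label the points of each $M_N$ by $\mathbb{Z}^2$ and define a limit $M$. By a diagonal argument, we may also assume that for each label the sign of $v$ is eventually constant. The tails of the sums $E_N^\mu$ are uniformly small, so $E_N^\mu$ and its derivatives in $w$ converge to a series $E$ as in Lemma \ref{Limit} and its derivatives. Then $P(E,\ldots,\partial_w^rE)=0$, contrary to that lemma.
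\hfill $\Box$

\section{Branch series}

We shall often use the following remark. Suppose that $A(z,\theta,y)$ is smooth, compactly supported in $\theta$, holomorphic in $z$ and $y$, and zero at $y=0$. Then
\begin{equation}\label{hol}
\sum_{(t,\theta)\in\Lambda}e^{i\beta t}A\Big(z,\theta,\frac1{1+it}\Big)
\end{equation}
is holomorphic in $z$, may be differentiated term by term, and is locally bounded uniformly in $\beta$. Indeed, \eqref{Poisson} with $N=\lambda=1$ handles the part of $A$ linear in $y$, and the rest converges absolutely.

A {\sl branch series at $\theta_0$} is a function on a half-disc at $\theta_0$ of the form
$$
f(w)=f_0(w)+\sum_{(t,\theta)\in\Lambda}e^{i\beta t}\,\omega(\theta)\,B\Big(w,\,w-i\theta,\,\frac1{1+it}\Big)\,(w-i\theta)^{-1/2}.
$$
Here $f_0$ is holomorphic near the closed full disc, $\omega$ is smooth with compact support and equals $1$ near $\theta_0$, and
$$
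B(w,x,y)=\sum_{k\ge1,\ l\ge0}c_{k,l}(w)\,y^kx^l
$$
is holomorphic near a closed polydisc, centred at $(i\theta_0,0,0)$, which contains all the arguments that occur with $\theta\in\operatorname{supp}\omega$. If $B\ne0$, the {\sl order} $\nu$ is the least value of $k+l$ with $c_{k,l}$ not identically zero.

\begin{lem}\label{Magnify}
Let $f$ be a branch series of order $\nu$.

{\rm(a)} For every $m\ge0$, we have $f^{(m)}(w)=O((\re w)^{-m-1/2})$.

{\rm(b)} If $m\ge4\nu+7$ and $w>0$, then along every tame sequence for $\theta_0$,
$$
N^{\nu-m-1/2}e^{-i\beta t_N}f^{(m)}(i\theta_N+w/N)=(-1)^mE_N^{m-\nu+1/2}(w,\lambda_N)+o(1)=O(1),
$$
where $E_N$ is formed with the polynomial
$$
q(X)=\sum_{k=1}^\nu\frac{c_{k,\nu-k}(i\theta_0)\,X^{k-1}}{(k-1)!\;\Gamma(k-\nu+\frac12)}.
$$
Both $O$-bounds are uniform in $\beta$, and uniform for $f_0$ and $B$ in bounded families on fixed domains.
\end{lem}

{\it Proof.} (a) The terms of $B$ with $k\ge2$ give an absolutely convergent sum, for which the bound is clear. The remaining part of $f^{(m)}$ is a finite sum of expressions $T_1^1(A,1)$, where $A(\theta)=b(\theta)(w-i\theta)^{-s}$, $\frac12\le s\le m+\frac12$ and $\|b\|_2=O(1)$. By \eqref{Poisson} and \eqref{Gamma}, each is bounded by a constant times
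$$
\sum_n|\hat A(n)|\le\frac1{\Gamma(s)}\int_0^\infty u^{s-1}e^{-u\re w}\sum_n|\hat b(n-u)|\,du=O((\re w)^{-s}).
$$

(b) Write
$$
B=\sum_{k=1}^\nu B_k(w,x)\,x^{\nu-k}y^k+B_*(w,x,y)\,y^{\nu+1},
$$
so that $B_k(i\theta_0,0)=c_{k,\nu-k}(i\theta_0)$. Parametrize $\Lambda$ as $(t_N+Nt,\,\theta_N+\theta/N)$ with $(t,\theta)\in\Lambda_N$. At the point $i\theta_N+w/N$, the last two arguments of $B$ become
$$
x=\frac{w-i\theta}N,\qquad y=\frac1{N(\lambda_N+it)}.
$$
We estimate each contribution to the left side of (b). That of $f_0$ tends to zero. That of $B_*$ is at most a constant times
$$
\frac1N\sum_{\Lambda_N}|\lambda_N+it|^{-\nu-1}(1+|\theta|)^{-m-1/2},
$$
which is $O(1/N)$ by \eqref{tame}. By Leibniz's rule, the contribution of $B_k$ is $T_N^k(A_N,\lambda_N)$, where
$$
A_N(\theta)=\sum_{j=0}^mN^{j-m}\,b_{j,N}(\theta_N+\theta/N)\,\partial_w^j(w-i\theta)^{\nu-k-1/2}.
$$
The functions $b_{j,N}$ are supported in $\operatorname{supp}\omega$ and bounded in $C^2$, and $b_{m,N}(\theta_N)\to B_k(i\theta_0,0)$. Put $A(\theta)=B_k(i\theta_0,0)\,\partial_w^m(w-i\theta)^{\nu-k-1/2}$. Since $A_N$ is supported where $\theta=O(N)$, the difference $A_N-A$ and its first two derivatives are $o(1)(1+|\theta|)^{\nu-k+1/2-m}$. Hence $\|A_N-A\|_{4k+6}\to0$, and by Lemma \ref{Bound} we may replace $A_N$ by $A$. Finally, by \eqref{Gamma},
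$$
\hat A(u)=\frac{(-1)^m\,u^{m+k-\nu-1/2}e^{-uw}}{\Gamma(k-\nu+\frac12)}\quad\mbox{for }u>0,
$$
and $\hat A(u)=0$ otherwise. The formula now follows from \eqref{Poisson}. The bounds have the stated uniformity by Cauchy's estimates and Lemma \ref{Bound}.
\hfill $\Box$

\begin{cor}\label{Branch}
A branch series with $B\ne0$ is differentially transcendental.
\end{cor}

{\it Proof.} It is also a branch series at all real points near $\theta_0$. Moving $\theta_0$ slightly, we may assume that $q\ne0$. Apply Theorem \ref{Test} with $m=4\nu+7$ and $\gamma_N=(-1)^mN^{\nu-m-1/2}e^{-i\beta t_N}$.
\hfill $\Box$

\medskip
We now show that the series $G_\beta$ have singularities of this kind. In case L, let $\theta_*=0$ and $z_*=1$. In case D, let $z_*=e^{-i\theta_*}$, where $\theta_*$ is real, is not the second coordinate of a point of $\Lambda$, and satisfies $\varphi(z_*,0)\ne1$. This excludes only countably many values.

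As a function of $(\theta,\tau)$, the kernel $K$ has the periods $(-\theta,t)$ with $(t,\theta)\in\Lambda$. Since $\cS$ generates $\mathbb{Z}^2$, the only real zero of $K(z_*,\cdot,\cdot)$ modulo these periods is $(\theta_*,0)$. At this point, \eqref{tilt} gives $K_\tau=0$, $K_{\tau\tau}>0$ and $zK_z<0$. By the Weierstrass preparation theorem, $K$ has two small zeros $\tau_\pm(z,\theta)$ for $(z,\theta)$ near $(z_*,\theta_*)$. Their symmetric functions are holomorphic, and
\begin{equation}\label{disc}
(\tau_+-\tau_-)^2=(\zeta(\theta)-z)\cdot(\mbox{a non-vanishing holomorphic function}),
\end{equation}
where $\zeta$ is holomorphic and $\zeta(\theta_*)=z_*$. When $|z|<1$ and $\theta$ is real, neither zero is real. They lie on opposite sides of the real axis when $z=(1-\varepsilon)z_*$ and $\theta=\theta_*$, and so they do throughout this connected set. There we let $\tau_+$ be the upper one, and we fix a continuous branch of $(\zeta(\theta)-z)^{-1/2}$.

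\begin{lem}\label{Local}
There is a function $B_\beta(z,\theta,y)$, holomorphic near $(z_*,\theta_*,0)$ and zero at $y=0$, such that for large $|t|$,
\begin{equation}\label{residue}
\frac{B_\beta(z,\theta,\frac1{1+it})}{(\zeta(\theta)-z)^{1/2}}
=\frac{ie^{\kappa\beta}}2\,\big(\Res_{\tau_+}-\Res_{\tau_-}\big)\,\frac{e^{i\beta\tau}R(z,\theta,\tau)}{\kappa+it+i\tau}.
\end{equation}
It satisfies $\partial_yB_\beta(z_*,\theta_*,0)=b_0e^{\kappa\beta}$, with $b_0\ne0$ independent of $\beta$.

If $\omega$ is smooth, equals $1$ near $\theta_*$ and is supported sufficiently close to $\theta_*$, then for $z$ near $z_*$ with $|z|<1$,
\begin{equation}\label{local}
G_\beta(z)=G^0_\beta(z)+\sum_{(t,\theta)\in\Lambda\setminus\{0\}}e^{i\beta t}\omega(\theta)\,\frac{B_\beta(z,\theta,\frac1{1+it})}{(\zeta(\theta)-z)^{1/2}}.
\end{equation}
In case L, $G^0_\beta$ continues along every path in a punctured disc about $1$. In case D, it is holomorphic near $z_*$, and both $G^0_\beta$ and $B_\beta$ are uniformly bounded on fixed domains when $\beta$ is bounded.
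\end{lem}

{\it Proof.} With $y=1/(1+it)$, we have $1/(\kappa+it+i\tau)=y/(1+(\kappa-1+i\tau)y)$. So the function whose residues are taken has the form $yQ(\tau)/((\tau-\tau_+)(\tau-\tau_-))$. Here $Q$ is holomorphic in all variables, and its value at the base point is non-zero and independent of $\beta$. The difference of the residues is $y(Q(\tau_+)+Q(\tau_-))/(\tau_+-\tau_-)$. With \eqref{disc}, this proves the first two assertions.

Let
$$
g(y)=\lim_{T\to\infty}\frac1{2\pi}\int_{-T}^T\frac{e^{iyt}}{\kappa+it}\,dt,
$$
with a principal value at $0$ if $\kappa=0$. The convergence is bounded. Let $\epsilon$ be $0$, $\frac12$ or $1$ according as $\kappa$ is positive, zero or negative. Then $g(y)+\epsilon e^{-\kappa y}$ equals $e^{-\kappa y}$ for $y>0$, $\frac12$ for $y=0$, and $0$ for $y<0$. If $\hat R(\bp)$ denotes the Fourier coefficient in \eqref{Rseries}, it follows that
$$
G_\beta(z)=\epsilon\,\frac{z\varphi_z(z,0)}{1-\varphi(z,0)}+e^{\kappa\beta}\sum_\bp\hat R(\bp)\,g(\ell(\bp)+\beta).
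$$
This holds for small $z$, since $\varphi(0,0)\le\varphi(0,\kappa)<1$ when $\kappa\le0$. It continues $G_\beta$ meromorphically to $|z|<1$.

Fix a small $\eta>0$ and a smooth function $\omega_1$ which equals $1$ on $[-\eta,\eta]$ and is supported in $[-2\eta,2\eta]$. We keep $(z,\theta)$ so close to $(z_*,\theta_*)$ that $|\tau_\pm|<\eta/2$. Let $R_1$ be the sum of the translates of $\omega(\theta)\omega_1(\tau)R$ by the periods. Then $R-R_1$ is smooth in $(\theta,\tau)$ and holomorphic for $z$ in a full neighbourhood of $z_*$. Its Fourier coefficients are uniformly summable, so its contribution to $G_\beta$ is holomorphic there. By the definition of $g$, the contribution of $R_1$ is
$$
\frac{e^{\kappa\beta}}{2\pi}\int\frac{e^{i\beta t}R_1(z,0,t)}{\kappa+it}\,dt
=\sum_{(t,\theta)\in\Lambda}e^{i\beta t}\omega(\theta)\,\frac{e^{\kappa\beta}}{2\pi}\int\frac{e^{i\beta\tau}\omega_1(\tau)R(z,\theta,\tau)}{\kappa+it+i\tau}\,d\tau.
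$$

If $\omega$ has small support, every non-zero point of $\Lambda$ in this sum has large $|t|$. In each integral, replace $[-\eta,\eta]$ by the upper and by the lower semicircle, and average the two results. The residues give \eqref{residue}. The new integrals give a holomorphic sum of the form \eqref{hol}. All bounds are uniform for bounded $\beta$.

The point $(0,0)$ occurs only in case L. The same deformation applies to it, if we take $\eta<|\kappa|$ when $\kappa\ne0$. When $\kappa=0$, the averaging accounts for the principal value. For $z\ne1$ the zeros $\tau_\pm(z,0)$ are distinct and non-zero, so this term continues along every path in a punctured disc.
\hfill $\Box$

\section{Directed paths}

{\it Proof of Theorem \ref{Directed}.} The sum $\sum_\bp|L_\bp(z)|e^{\kappa\ell(\bp)}$ converges for $|z|<1$. If $\kappa\ge0$, then $V$ is holomorphic in the unit disc. If $\kappa<0$, then $V=(1-\varphi(z,0))^{-1}\exp(-\sum_{\ell(\bp)<0}L_\bp)$ is meromorphic there. The other factor in Lemma \ref{Factor} is holomorphic, because $\ell$ is bounded on $J$. So $F$ is meromorphic in the unit disc. The admissible values of $\theta_*$ are dense, and it suffices to show that Theorem \ref{Test} applies to $f(w)=F(e^{-w})$ at each of them.

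Since $K(z,\theta,\tau)=K(ze^{i\theta},0,\tau)$, we have $\zeta(\theta)=e^{-i\theta}$. By Lemma \ref{Local}, $G_\beta(e^{-w})$ is a branch series of order $1$ at $\theta_*$, with $c_{1,0}(i\theta_*)=b_1e^{\kappa\beta}$ for a constant $b_1\ne0$.

Consider the commutative Banach algebra of absolutely summable series $Y=\sum_{\bp\in J}Y_\bp x^\bp$, in which monomials that fall outside $J$ are set to zero. Let $\langle Y\rangle=\sum_\bp Y_\bp$. In a small half-disc at $\theta_*$, put
$$
X(w)=\log V(e^{-w})+\sum_{\bp\in J\setminus\{0\}}L_\bp(e^{-w})\,x^\bp.
$$
By Lemma \ref{Factor}, $f=\langle e^X\rangle$. We claim that
\begin{equation}\label{crude}
\|X\|=O(1),\qquad\|X^{(j)}\|=O((\re w)^{1/2-j})\quad\mbox{for }j\ge1.
\end{equation}
No non-empty path returns to the origin, so the derivative of $\log V(e^{-w})$ is $-G_0(e^{-w})$. For this term, \eqref{crude} follows from Lemma \ref{Magnify}(a) and one integration. For the other terms, let $S_r$ be the random walk with step distribution $\pr$. Then
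$$
L_\bp(z)=e^{-\kappa\ell(\bp)}z^{n(\bp)}\sum_{r\ge1}\frac{\mathbb{P}(S_r=\bp)}r.
$$
By the Berry--Esseen theorem, $\mathbb{P}(S_r\in J)=O(r^{-1/2})$. The form $Cn-\ell$ is positive on every step when $C$ is large, so $S_r\in J$ implies $cr-C\le n(S_r)\le Cr$ for suitable $c,C>0$. Hence the $j$th derivative of the sum over $J\setminus\{0\}$ has norm $O(\sum_rr^{j-3/2}e^{-cr\re w})$. This proves \eqref{crude}.

For $\bp\in J$, let $g_\bp=-\langle x^\bp X'\rangle$. This is the sum of $zL'_{\bp'}(z)$ over all $\bp'$ with $\bp+\bp'\in\cH$, continued to $z=e^{-w}$. Thus $g_\bp$ is a one-sided limit of $G_\beta(e^{-w})$ as $\beta\to h+\ell(\bp)$, and it differs from $G_{h+\ell(\bp)}(e^{-w})$ by at most one monomial in $z$. On $\Lambda$ we have $e^{i\ell(\bp)t}=e^{in(\bp)\theta}$. So $g_\bp$ is a branch series of order $1$ with $\beta=h$ and
\begin{equation}\label{lead}
c_{1,0}(i\theta_*)=b_1e^{\kappa(h+\ell(\bp))}e^{in(\bp)\theta_*}.
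\end{equation}

Fix a tame sequence and $w>0$, and evaluate all functions at $i\theta_N+w/N$. The uniform bound in Lemma \ref{Magnify}(b), applied to the functions $G_\beta$, passes to their limits $g_\bp$. It gives
\begin{equation}\label{fine}
|\langle YX^{(j)}\rangle|\le C_j\|Y\|\,N^{j-3/2}\quad\mbox{for }j\ge12.
\end{equation}
Let $m\ge36$. By Fa\`a di Bruno's formula, $f^{(m)}-\langle e^XX^{(m)}\rangle$ is a linear combination of terms $\langle e^XX^{(j_1)}\cdots X^{(j_r)}\rangle$ with $r\ge2$, each $j_i\ge1$ and $\sum j_i=m$. If $r\ge4$, such a term is $O(N^{m-r/2})$ by \eqref{crude}. If $r\le3$, then some $j_i\ge12$, and the term is $O(N^{m-1-r/2})$ by \eqref{crude} and \eqref{fine}. Therefore
$$
f^{(m)}=-V\sum_{\bp\in J}W_\bp\,g_\bp^{(m-1)}+O(N^{m-2}).
$$
Here $V$ and $1/V$ are bounded. Also $W_\bp(z)=W_\bp(1)z^{n(\bp)}$, where the numbers $W_\bp(1)$ are non-negative and summable over $J$. We apply Lemma \ref{Magnify}(b) to each $g_\bp$ and use dominated convergence. The phase in \eqref{lead} cancels the limit of $z^{n(\bp)}$, and we obtain
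$$
N^{3/2-m}e^{-iht_N}V^{-1}f^{(m)}=(-1)^m\,b_2\,E_N^{m-3/2}(w,\lambda_N)+o(1),
$$
where $E_N$ is formed with $q=1$ and $\beta=h$, and
$$
b_2=\frac{b_1}{\sqrt\pi}\sum_{\bp\in J}W_\bp(1)\,e^{\kappa(h+\ell(\bp))}.
$$
Since $W_0=1$, we have $b_2\ne0$. The formula holds for every $m\ge36$, so \eqref{zoom} holds with $m=36$.
\hfill $\Box$

\medskip
{\it Proof of Theorem \ref{LP}.} Let $n$ be the height and $j$ the $x$-coordinate. For an integer $j$, the condition $j<s_n$ says that $\ell(n,j)>-h$. By convexity, a path respects the boundary exactly when its vertices lie in this half-plane. The steps are directed. East steps lower the level, while north and diagonal steps raise it.

Delete the final run of east steps from a path to $(s_n-1,n)$. What remains is either empty, or an arbitrary confined path followed by a north or diagonal step. Hence
$$
\sum_{n=0}^\infty\mathrm{SP}_n(a,b,\sigma;\us)z^n=1+(z+\sigma z^b)F(z),
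$$
and Theorem \ref{Directed} applies. The east step has probability $e^{-\kappa}<1$, so $\kappa>0$ and $F$ has no poles inside its natural boundary. Lattice paths are the case $\sigma=0$, in which the diagonal step is omitted.
\hfill $\Box$

\section{Paths with arbitrary steps}

{\it Proof of Theorem \ref{Plane}.} Here $J=\{0\}$, so $F=V$ and
\begin{equation}\label{logder}
zF'/F=G_0+\tfrac12zL_0'.
\end{equation}
The series $zL_0'$ counts non-empty closed paths. It is the constant term in $x$ of a rational function, and so it is D-finite \cite{Lipshitz}.

Suppose first that $\cS$ is symmetric. Then $\kappa=0$ and $L_\bp=L_{-\bp}$, which gives Sparre Andersen's formula
$$
F(z)=(1-z)^{-1/2}\exp\big(\tfrac12L_0(z)\big).
$$
Thus $F$ is differentially algebraic. By the local limit theorem in the plane, $L_0'(z)$ has order $\log\frac1{1-z}$ as $z\to1^-$, so it is not algebraic. A theorem of Singer \cite{Singer} says that if $y$ and $\exp\int y$ are both D-finite, then $y$ is algebraic. Hence $F$ is not D-finite.

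Now suppose that $\cS$ is not symmetric. By \eqref{logder}, it suffices to show that $G_0$ is differentially transcendental. Write $K=1-z\Psi(\theta,\tau)$. Then $1/\zeta(\theta)=\Psi(\theta,c(\theta))$, where $\Psi_\tau(\theta,c(\theta))=0$ and $c(0)=0$. As $c'=-\Psi_{\tau\theta}/\Psi_{\tau\tau}$, the field generated over $\mathbb{C}$ by $e^{i(\theta+\alpha c)}$ and $e^{ic}$ is closed under differentiation. It contains $\zeta$, so $\zeta$ is differentially algebraic.

For real $\theta$ we have $\zeta(-\theta)=\overline{\zeta(\theta)}$. The number $c'(0)$ is real, and by \eqref{tilt},
$$
\re\frac1{\zeta(\theta)}=1-\frac{\theta^2}2\sum_\bs\pr(\bs)\big(n(\bs)+c'(0)\ell(\bs)\big)^2+O(\theta^4).
$$
The sum is positive, since the steps span the plane. So on a small real interval about $0$, the equation $\zeta(\theta)=\zeta(\theta')$ forces $\theta'=\pm\theta$. Shrinking the interval, we may assume that $\zeta'(\theta)\ne0$ for $\theta\ne0$, and that $\zeta$ is either injective or even. In \eqref{local} we take $\beta=0$ and an even function $\omega$ supported in this interval.

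If $\zeta$ is injective, let $\tilde B=B_0$, which is non-zero by Lemma \ref{Local}. If $\zeta$ is even, then the points $(t,\theta)$ and $(-t,-\theta)$ give the same singularity, and we may replace $B_0$ in \eqref{local} by
$$
\tilde B\Big(z,\theta,\frac1{1+it}\Big)=\frac12B_0\Big(z,\theta,\frac1{1+it}\Big)+\frac12B_0\Big(z,-\theta,\frac1{1-it}\Big).
$$
We claim that this function is also non-zero. The right side of \eqref{residue} is a rational function of $t$ with exactly two poles, $i\kappa-\tau_\pm(z,\theta)$. If $\tilde B=0$, then
$$
\{i\kappa-\tau_\pm(z,\theta)\}=\{-i\kappa+\tau_\pm(z,-\theta)\}
$$
for $(z,\theta)$ near $(1,0)$ with $|z|<1$ and $\theta$ real. Letting $(z,\theta)\to(1,0)$ gives $\kappa=0$. By the identity theorem, $K(z,\theta,\tau)$ and $K(z,-\theta,-\tau)$ then have the same Weierstrass polynomial. Putting $z=1/\Psi(\theta,\tau)$, we find that $\Psi(\theta,\tau)=\Psi(-\theta,-\tau)$. Since $\kappa=0$, this says that $\cS$ is symmetric. The claim follows.

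By the remark on \eqref{hol}, formula \eqref{local} continues $G_0$ along every path near $1$ that avoids the curve $\zeta(\operatorname{supp}\omega)$. Follow a small circle $|z-1|=\varepsilon$ from $1-\varepsilon$ until it first meets this curve, at a point $\zeta(\theta_0)$. Then $\theta_0\ne0$, and if $\varepsilon$ is small, $\omega=1$ near $\theta_0$.

Near this point, $z=\zeta(-iw)$ defines a local coordinate in which the curve is the line $\re w=0$. For $\theta$ near $\theta_0$, the difference $\zeta(\theta)-z$ is $w-i\theta$ times a non-vanishing holomorphic function. We may assume that the circle arrives from the side $\re w>0$; otherwise we change the signs of $w$, $t$ and $\theta$.

Split off from $\omega$ a smooth piece which is supported close to $\theta_0$ and equals $1$ near it. If $\zeta$ is even, split off its mirror image too; the two pieces make equal contributions. The rest of $\omega$ contributes a function holomorphic at $\zeta(\theta_0)$. As $\tilde B\ne0$, we conclude that $G_0(\zeta(-iw))$ is a branch series with $B\ne0$. By Corollary \ref{Branch} it is differentially transcendental. Since $\zeta$ is differentially algebraic, $G_0$ is differentially transcendental.
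\hfill $\Box$

\section{Half-spaces}

{\it Proof of Theorem \ref{Space}.} If all levels are non-negative, every path is confined. If all are non-positive, confined paths visit only finitely many levels. In both cases $H$ is rational. If the levels are integer multiples of one number, confined paths are walks on a discrete half-line with weights in $\mathbb{C}(x)$, and $H$ is algebraic \cite{Gessel,BP,BF}.

In the remaining case, suppose that $H$ satisfies an algebraic differential equation in $z$. Then finitely many distinct monomials in $z,H,\partial_zH,\ldots$ are linearly dependent over $\mathbb{C}(x)$. This means that all maximal minors of their matrix of coefficients vanish. So the existence of an equation is preserved when we apply to the coefficients a homomorphism of $\mathbb{C}$-algebras into an integral domain. We shall specialize $H$ in this way to a series covered by Theorem \ref{Directed}.

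First, passing to the quotient of $\mathbb{Z}^d$ by the points of level $0$, we may assume that $\ell$ is injective on $\mathbb{Z}^d$. By hypothesis, there are two steps whose levels have opposite signs and irrational ratio. The segment joining them meets the hyperplane $\ell=0$ away from the origin. Hence the section of the convex hull of $\cS$ by this hyperplane has a non-zero vertex. This vertex is not a lattice point, so it lies in the interior of an edge of the convex hull. The endpoints of the edge have levels of opposite signs, and its line misses the origin.

The steps on the edge can be written as $\bs_0+j\mathbf{e}$ with $j\in\mathbb{Z}$, where $\bs_0$ and $\mathbf{e}$ are independent lattice vectors and $\ell(\mathbf{e})<0$. We identify them with the directed steps $(1,j)$. Up to a positive factor, the level is then \eqref{level} with the irrational number $\alpha=-\ell(\bs_0)/\ell(\mathbf{e})$.

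Choose integers $m_0,m_1,\ldots,m_d$ such that $m_0+(m_1,\ldots,m_d)\cdot\bs\ge0$ for every step, with equality exactly on the edge. The coefficients of $H(y^{m_1},\ldots,y^{m_d};y^{m_0}z)$ are polynomials in $y$. At $y=0$, this series counts confined paths with steps on the edge. It is differentially algebraic, contrary to Theorem \ref{Directed}.
\hfill $\Box$

\section{Lines left to cross}

Theorem \ref{Plane} can be read as a statement about random walks on $\mathbb{R}$ with finitely many steps. We conjecture that it extends to steps generating a group of any rank. That is, the generating function for the probability of staying non-negative should be differentially algebraic only when the steps have one sign, are commensurable, or are symmetric. The argument in Section 8 proves differential transcendence outside the first two cases when the weights are algebraically independent, since the weights off the edge can then be specialized to zero. For arbitrary weights, the variable $\theta$ becomes a vector, and the estimates of Section 3 need a replacement.

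In the plane, we have not treated undirected paths that start off the line and are counted by length alone. Can such a series be differentially algebraic for symmetric steps? Finally, for the boundaries of \cite{KMSY}, is there any $\us$ which is not ultimately periodic and for which $\sum\mathrm{LP}_n(\us)z^n$ is differentially algebraic?

\end{document}
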